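# The magnetic Laplacian on corner domains in every dimension: model ground states, eigenvalue distribution and edge superconductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnaillie-Noël, Dauge and Popoff analyzed the first eigenvalue of the semiclassical Neumann magnetic Laplacian on three-dimensional corner domains through a case-by-case study of model operators. They left the structure of these models open in higher dimensions. We reduce all of them, in any dimension $n$, to a single normal form. This gives the existence of generalized ground states. We also prove that the local energy is lower semicontinuous, and locally Lipschitz on each stratum. We then pass from the first eigenvalue to the whole spectrum at the scale $h$. There are $n+1$ thresholds $\mathscr E_0\le\dots\le\mathscr E_n$. Between $h\mathscr E_k$ and $h\mathscr E_{k+1}$, the eigenfunctions concentrate on the strata of dimension at most $k$ and obey an explicit $k$-dimensional Weyl law. For Riesz means we obtain a remainder whose exponent does not depend on $n$ or on the singularities. The same method gives the Ginzburg–Landau energy and the distribution of superconductivity in any three-dimensional corner domain, in the bulk, surface, edge and vertex regimes.

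## 1. Introduction of the problem and main results

When a strong magnetic field is lowered, superconductivity first appears where the ground state of the Neumann magnetic Laplacian is concentrated. Bonnaillie-Noël, Dauge and Popoff [3] showed that on a corner domain the corresponding energy is given, to leading order, by the lowest energy of a family of model operators on cones. In dimension three they also proved that this lowest energy is attained and that it comes with a generalized eigenvector.

Two questions remain. The first is raised in [3, §§12.2–12.3]: do these properties of the model operators survive in dimension $n\ge4$, where no list of cases is available? The second is what happens above the first eigenvalue, and below the field at which superconductivity appears. One expects vertices, edges, faces and the bulk to come into play one after the other. We answer the first question, and we answer the second to leading order.

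### 1.1. The magnetic Laplacian on a corner domain

We use the class $\mathfrak P_n$ of cones and the class $\mathfrak D(\mathbb R^n)$ of corner domains of [3, §3.1], which are defined by recursion on the dimension. An open cone belongs to $\mathfrak P_n$ if its section is a corner domain of $\mathbb S^{n-1}$. A bounded domain $\Omega$ is a corner domain if, near each $x\in\overline\Omega$, a smooth diffeomorphism $U$ with $U(x)=0$ and $dU(x)=I$ maps $\Omega$ onto a cone $\Pi_x\in\mathfrak P_n$, called the tangent cone.

Up to a rotation, a cone $\Pi\in\mathfrak P_n$ is a product $\mathbb R^k\times\Gamma$ with $k$ maximal. We call $\mathbb R^k\times\{0\}$ the *edge* of $\Pi$. Let $k(x)$ be the dimension of the edge of $\Pi_x$, and put
$$\mathcal T_k=\{x\in\overline\Omega: k(x)=k\},\qquad S_k=\mathcal T_0\cup\dots\cup\mathcal T_k,\qquad S_{-1}=\emptyset .$$
The set $\mathcal T_k$ is the union of the strata of dimension $k$, and $S_k$ is the $k$-skeleton.

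Let $A\in C^2(\mathbb R^n;\mathbb R^n)$, and let $B=dA$ be the magnetic field. The operator $H_h$ is associated with the form $\int_\Omega|(-ih\nabla+A)\psi|^2$ on $H^1(\Omega)$. We denote its eigenvalues by $\lambda_{h,j}$ and choose orthonormal eigenfunctions $\psi_{h,j}$. The field may vanish, and $\Omega$ need not be simply connected.

### 1.2. Local ground state energies

For a constant field $B$ and an open set $\mathcal O$, let $E(B,\mathcal O)$ be the bottom of the spectrum of the Neumann operator $(-i\nabla+A)^2$ on $\mathcal O$, where $A$ is a linear potential of $B$. The *local energy* at $x\in\overline\Omega$ is $E_x=E(B_x,\Pi_x)$, with $B_x=B(x)$. For a cone we put
$$\mathscr E^*(B,\Pi)=\inf\{E(B,\Pi_v): v\in\overline\Pi\text{ outside the edge}\},$$
with $\inf\emptyset=+\infty$. Taking tangent cones repeatedly produces the *tangent substructures* of $\Pi$.

**Theorem 1.1 (Dichotomy in every dimension).** *Let $\Pi\in\mathfrak P_n$ and let $B$ be constant. Then $E(B,\Pi)\le\mathscr E^*(B,\Pi)$, and $E(B,\Pi)>0$ if $B\neq0$. Let $\mathcal N$ be the kernel of the restriction of the 2-form $B$ to the edge.*

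*(i) If $E(B,\Pi)<\mathscr E^*(B,\Pi)$, the Neumann problem $(-i\nabla+A)^2\Psi=E(B,\Pi)\Psi$ has a nonzero weak solution $\Psi=e^{i\vartheta}\Phi$. Here $\vartheta$ is a real polynomial of degree at most two, $\Phi$ is invariant under translations along $\mathcal N$, and $e^{c|\cdot|}\Phi\in L^2(\Pi\cap\mathcal N^\perp)$ for some $c>0$.*

*(ii) Otherwise, some tangent substructure $\Pi'$ satisfies $E(B,\Pi)=E(B,\Pi')<\mathscr E^*(B,\Pi')$.*

The function $\Psi$ is an admissible generalized eigenvector in the sense of [3, §7.1]. In the next statement, $\operatorname{Tr}^+B$ is the sum of the positive eigenvalues of the Hermitian matrix $iB$.

**Theorem 1.2.** *For every open set $\mathcal O\subset\mathbb R^n$ and all constant fields $B,B'$,*
$$|E(B,\mathcal O)-E(B',\mathcal O)|\le\operatorname{Tr}^+(B-B').\tag{1.1}$$
*On a corner domain, $x\mapsto E_x$ is locally Lipschitz on each $\mathcal T_k$ and lower semicontinuous on $\overline\Omega$. In particular it attains its infimum.*

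Theorem 1.1 rests on the following normal form. Let $2m$ be the rank of $B$ on the edge. Choose orthonormal coordinates $(p,p',t)\in\mathbb R^m\times\mathbb R^m\times\mathbb R^{k-2m}$ on the edge in which this restriction is $\sum\beta_j\,dp_j\wedge dp_j'$, with $\beta_j>0$. Put $\beta=\operatorname{diag}(\beta_j)$, and let $z$ be the variable in $\Gamma$. Then $B$ has a potential
$$A=\ell(z)\cdot dp+(\beta p+\ell'(z))\cdot dp'+\ell''(z)\cdot dt+A_\Gamma(z)\cdot dz\tag{1.2}$$
in which $\ell,\ell',\ell'',A_\Gamma$ are linear. For $\tau\in\mathbb R^{k-2m}$, consider on $\mathbb R^m_s\times\Gamma_z$ the Neumann operator
$$\widehat H_\tau=(-i\nabla_s+\ell(z))^2+(-i\nabla_z+A_\Gamma(z))^2+|\beta s+\ell'(z)|^2+|\tau+\ell''(z)|^2 .\tag{1.3}$$
We shall see that its spectrum below $\mathscr E^*(B,\Pi)$ is discrete, and that
$$\nu_{B,\Pi}(f)=\frac{\beta_1\cdots\beta_m}{(2\pi)^{k-m}}\int_{\mathbb R^{k-2m}}\operatorname{Tr}f(\widehat H_\tau)\,d\tau\tag{1.4}$$
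defines a Radon measure on $(-\infty,\mathscr E^*(B,\Pi))$. We write $\nu_x=\nu_{B_x,\Pi_x}$.

### 1.3. Asymptotic formulas with remainders

Define the thresholds
$$\mathscr E_k=\inf\{E_x: k(x)\ge k\},\qquad\text{so that}\qquad \mathscr E_0\le\mathscr E_1\le\dots\le\mathscr E_n<\mathscr E_{n+1}=+\infty .$$
The lowest local energy of [3] is $\mathscr E_0$. We denote by $\mathcal H^k$ the $k$-dimensional Hausdorff measure.

**Theorem 1.3 (Weyl law on the strata).** *Let $\Omega\in\mathfrak D(\mathbb R^n)$, $0\le k\le n$ and $\Lambda<\mathscr E_{k+1}$. The following holds as $h\to0$.*

*(a) The Riesz means satisfy*
$$h^{k/2}\sum_j\Big(\Lambda-\frac{\lambda_{h,j}}h\Big)_+=\int_{\mathcal T_k}\nu_x\big((\Lambda-\cdot)_+\big)\,d\mathcal H^k(x)+O\big(h^{1/6}|\log h|^{1/3}\big).$$
*The integral is finite. It is positive if and only if $\Lambda>\mathscr E_k$.*

*(b) For $f\in C_c((-\infty,\mathscr E_{k+1}))$, weakly as measures on $\overline\Omega$,*
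$$h^{k/2}\sum_jf(\lambda_{h,j}/h)\,|\psi_{h,j}|^2\,dx\ \rightharpoonup\ \nu_x(f)\,d\mathcal H^k|_{\mathcal T_k}.$$
*In particular, for all but countably many $\Lambda<\mathscr E_{k+1}$,*
$$h^{k/2}\,\#\{j:\lambda_{h,j}<\Lambda h\}\to\int_{\mathcal T_k}\nu_x((-\infty,\Lambda))\,d\mathcal H^k(x).$$

*(c) If $c^2<\mathscr E_{k+1}-\Lambda$, then $\|e^{c\operatorname{dist}(\cdot,S_k)/\sqrt h}\psi_{h,j}\|\le C$ whenever $\lambda_{h,j}\le\Lambda h$.*

We turn to the nonlinear problem, with $n=3$. The Ginzburg–Landau functional with applied field $\sigma B$ is
$$\mathcal G(\psi,a)=\int_\Omega\Big(|(-i\nabla+\kappa\sigma(A+a))\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)+(\kappa\sigma)^2\int_{\mathbb R^3}|\operatorname{curl}a|^2 .$$
Here $\psi\in H^1(\Omega)$, and $a\in\dot H^1(\mathbb R^3;\mathbb R^3)$ is divergence free. The corresponding model energy is
$$g(B,\Pi;\Lambda)=\lim_{T\to\infty}T^{-k}\sup_u\int_\Pi\Big(\Lambda|u|^2-|(-i\nabla+A)u|^2-\tfrac12|u|^4\Big),$$
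where $u\in H^1(\Pi)$ vanishes outside a compact subset of $Z_T=(-T/2,T/2)^k\times\mathbb R^{n-k}$. We shall see that this limit exists for $\Lambda<\mathscr E^*(B,\Pi)$, and that it is positive exactly when $\Lambda>E(B,\Pi)$. Put $g_x=g(B_x,\Pi_x;\Lambda)$.

**Theorem 1.4 (Bulk, surface, edge and vertex superconductivity).** *Let $\Omega\in\mathfrak D(\mathbb R^3)$ and $0\le k\le3$. Fix $\Lambda\in(0,\mathscr E_{k+1})$, take $\sigma=\kappa/\Lambda$, and let $(\psi,a)$ minimize $\mathcal G$. As $\kappa\to\infty$:*

*(a)* $\displaystyle\mathcal G(\psi,a)=-\frac{(\kappa\sigma)^{(k-1)/2}}\Lambda\Big(\int_{\mathcal T_k}g_x\,d\mathcal H^k+O\big((\kappa^{-1}\log\kappa)^{1/3}\big)\Big)$;

*(b)* $(\kappa\sigma)^{(3-k)/2}|\psi|^4\,dx\rightharpoonup2\Lambda^{-2}g_x\,d\mathcal H^k|_{\mathcal T_k}$;

*(c)* $\int_\Omega e^{c\kappa\operatorname{dist}(x,S_k)}|\psi|^2\le C\kappa^{k-3}$ *for some $c>0$. If $\Lambda<\mathscr E_0$, then $\psi=0$ for large $\kappa$.*

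For instance, if $\mathscr E_1<\kappa/\sigma<\mathscr E_2$, the superconducting region consists of wires of radius of order $\kappa^{-1}$. They run along the parts of the edges where $E_x<\kappa/\sigma$, and the energy tends to a finite negative limit.

### 1.4. Contents

Section 2 reviews earlier work. Section 3 contains the geometric estimates. Section 4 introduces localized energies, which treat the linear and nonlinear problems together, and proves a lower bound away from the skeleta. Theorems 1.2 and 1.1 are proved in Sections 5 and 6. Section 7 contains the main asymptotic formula, from which Section 8 deduces Theorems 1.3 and 1.4.

### 1.5. Notations

We write $q[A,\mathcal O](u)=\int_{\mathcal O}|(-i\nabla+A)u|^2$, or simply $q(u)$. Functions with bounded support form a core for $q$. The $L^2$ norm is $\|\cdot\|$. The ball of radius $M$ centered at $0$ is $\mathcal B_M$, and $Q_L(\xi)=\xi+(-L/2,L/2)^n$. For a real bounded Lipschitz function $\varphi$ we have the localization formula
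$$q(\varphi u)=\operatorname{Re}q(u,\varphi^2u)+\||\nabla\varphi|u\|^2 .\tag{1.5}$$

## 2. State of the art

**Model problems.** Sectors were studied by Pan [20] and Bonnaillie [2]. Kachmar and Sundqvist [18] recently proved that every convex sector other than the half-plane has a bound state. Popoff [21] proved the dichotomy for three-dimensional wedges. He also showed that their energy is Hölder continuous in general, and Lipschitz in case (i). For $n\le3$, the dichotomy and the lower semicontinuity are in [3]. For general $n$, that work gives $\lambda_{h,1}/h\to\mathscr E_0$ and a lower bound with remainder. The Robin Laplacian without magnetic field, for which variables separate along edges, was treated in all dimensions by Bruneau and Popoff [5].

**Eigenvalue distribution.** The bulk law, $k=n$, goes back to Colin de Verdière [7]. For smooth domains, the leading term for $k=n-1$ was obtained by Frank [15] and Fournais–Kachmar [12] when $n=2$, and by Nasrallah [19] when $n=3$. Kachmar and Khochman [17] treated planar domains with corners. Vertex eigenvalues in dimension three are described in [3, §12.1]. We know of no earlier Weyl law for $0<k<n-1$, even for the edges of a three-dimensional body.

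**Ginzburg–Landau theory.** We refer to [11] for the general theory. In smooth three-dimensional domains, the bulk and surface energies were found by Fournais–Kachmar [13] and Fournais–Kachmar–Persson [14]. Planar corners are treated in [4, 10, 16], and the upper critical field of a cuboid in [20]. To our knowledge, the edge and vertex regimes of Theorem 1.4 are new.

## 3. Corner domains and their skeleta

We call an open set $\mathcal O$ a *corner set* if it has a tangent cone in $\mathfrak P_n$ at each point of its closure. The notations $k(x)$, $\mathcal T_k$, $S_k$ and $\mathscr E_k$ extend to corner sets. We take the following facts from [3, §§3.2, 3.4]:

- The class $\mathfrak P_n$ and the dimension of the edge are invariant under linear isomorphisms.
- Every $\Pi\in\mathfrak P_n$ is a corner set. At points outside its edge, the tangent cone has an edge of strictly larger dimension.

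If $U$ is a chart at $x_0$, then for $x\in\overline{\mathcal O}$ near $x_0$,
$$\Pi_x=G_x(\Pi_{x_0})_{U(x)},\qquad G_x=dU(x)^{-1}.\tag{3.1}$$
Hence $S_k$ is closed. Near $x_0\in\mathcal T_k$ it is the preimage under $U$ of the edge of $\Pi_{x_0}$. So $\mathcal T_k$ is a submanifold whose tangent space at $x$ is the edge of $\Pi_x$. We denote its normal space by $N_x$, and put
$$\varrho(x)=\min\{1,\operatorname{dist}(x,S_{k-1})\}\qquad(x\in\mathcal T_k).$$
Part (a) of the next lemma is a scale-invariant form of the Jacobian estimates of [3, §3.3].

**Lemma 3.1.** *Let $\mathcal O$ be a corner set and $K\subset\overline{\mathcal O}$ a compact set. There are $c,C>0$ with the following properties.*

*(a) For $x\in K$ there is a smooth embedding $F_x:\mathcal B_{c\varrho(x)}\to\mathbb R^n$ such that*
$$F_x(0)=x,\quad dF_x(0)=I,\quad|d^2F_x|\le C/\varrho(x),\quad\text{and}\quad F_x(w)\in\mathcal O\iff w\in\Pi_x .$$

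*(b) For $x\in K$, $\Pi_x=G\Pi'$, where $\Pi'$ belongs to a fixed finite list of cones and $\|G^{\pm1}\|\le C$.*

*(c) Bounded subsets of $H^1(\mathcal O)$ are relatively compact in $L^2(\mathcal O\cap K)$.*

*Proof.* It suffices to treat a small neighborhood $K$ of a point $x_0$. We argue by descending induction on $k(x_0)$, for all corner sets at once. The case $k(x_0)=n$ is clear.

Let $U$ be a chart at $x_0$, and let $\Pi=\Pi_{x_0}$, with variables $(y,z)$ along and across the edge. By induction, the lemma holds for $\Pi$ on compact sets that avoid the edge. In particular it holds on $\Sigma=\overline\Pi\cap\{y=0,\ |z|=1\}$.

If $v$ lies on the edge, put $F_v(w)=v+w$. If $v=(y,z)\in\overline\Pi$ with $z\ne0$, put $\theta=(0,z/|z|)\in\Sigma$. Then $\Pi_v=\Pi_\theta$, and we take
$$F_v(w)=(y,0)+|z|F_\theta(w/|z|).$$
The distance from $v$ to the skeleton $S_{k(v)-1}$ of $\Pi$ is $|z|\varrho(\theta)$. So (a) and (b) hold for $\Pi$ near $0$.

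For $x=U^{-1}(v)$, put $F_x=U^{-1}\circ F_v\circ G_x^{-1}$. If $v$ is outside the edge, then $x_0\in S_{k(x)-1}$, so the distance $\varrho(x)$ is realized inside the chart and is comparable to $\varrho(v)$. Together with (3.1), this gives (a) and (b) for $\mathcal O$.

For (c), a cut-off and the chart reduce us to functions $u\in H^1(\Pi)$ supported in a fixed ball. Compactness on $\{|z|\ge r\}$ holds by induction. Put $d=n-k(x_0)$. Along almost every ray $s\mapsto(y,0)+s\theta$ in $\Pi$,
$$s^{d-1}|u(s)|^2\le2\int_s^\infty|u|\,|\partial_su|\,s'^{\,d-1}ds' .$$
Integration gives $\int_{|z|<r}|u|^2\le2r\|u\|\|\nabla u\|$, and (c) follows. ∎

We decrease $c$ so that $|dF_x-I|\le1/2$.

**Lemma 3.2.** *Let $\Omega$ be a corner domain and $0<\rho\le r\le1$. The set $\{x\in S_k:\operatorname{dist}(x,S_{k-1})\le r\}$ can be covered by $Cr\rho^{-k}$ balls of radius $\rho$, and $S_k$ by $C\rho^{-k}$ such balls. Consequently $\mathcal H^k(\mathcal T_k)<\infty$, and for $r\le1/2$,*
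$$\mathcal H^k(\mathcal T_k\cap\{\varrho\le r\})\le Cr,\qquad\int_{\mathcal T_k\cap\{\varrho>r\}}\varrho^{-1}d\mathcal H^k\le C|\log r|.\tag{3.2}$$

*Proof.* The set $S_0$ is finite. Let $k\ge1$, and assume the result for $k-1$.

Let $\rho\le s\le1$. The shell $\{x\in S_k:s/2<\operatorname{dist}(x,S_{k-1})\le s\}$ is covered by $Cs^{1-k}$ balls of radius $cs/4$ centered in it. By Lemma 3.1(a), the part of $S_k$ in one of these balls lies in a 2-Lipschitz image of a $k$-dimensional ball of radius $cs$. The shell is therefore covered by $Cs^{1-k}(s/\rho)^k=Cs\rho^{-k}$ balls of radius $\rho$.

We sum over dyadic $s$ between $\rho$ and $r$. The points within distance $\rho$ of $S_{k-1}$ require $C\rho^{1-k}$ further balls. The points at distance at least $1$ from $S_{k-1}$ form a compact subset of $\mathcal T_k$ and require $C\rho^{-k}$ balls. This proves the covering statements. Letting $\rho\to0$ gives the first bound in (3.2), and the second follows by a dyadic sum. ∎

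## 4. Localized energies and tangent operators

Let $\mathcal O$ be a corner set, $A$ a potential, and $V\subset\mathbb R^n$ an open set. Let $\mathcal D(V)$ be the space of $u\in H^1(\mathcal O)$ that vanish outside a compact subset of $V$. A finite family $(u_i)$ is a *Bessel family* if $\sum_i|\langle v,u_i\rangle|^2\le\|v\|^2$ for all $v\in L^2(\mathcal O)$. Define
$$J^{\rm lin}(V;\Lambda)=\sup\Big\{\sum_i\big(\Lambda\|u_i\|^2-q(u_i)\big):(u_i)\subset\mathcal D(V)\text{ a Bessel family}\Big\},$$
$$J^{\rm GL}(V;\Lambda)=\sup\Big\{\Lambda\|u\|^2-q(u)-\tfrac12\|u\|_4^4:u\in\mathcal D(V)\Big\}.$$
If $V$ is bounded, Lemma 3.1(c) and the variational principle give $J^{\rm lin}=\sum(\Lambda-\mu_i)_+<\infty$, where the $\mu_i$ are the min-max values of $q$ on $\mathcal D(V)$. Also $J^{\rm GL}\le\Lambda^2|V|/2$.

From now on, $J$ denotes either quantity. It has the following properties:

- It is nonnegative, gauge invariant, and convex and nondecreasing in $\Lambda$.
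- It is nondecreasing in $V$ and superadditive on disjoint sets.
- It vanishes if and only if $q\ge\Lambda\|\cdot\|^2$ on $\mathcal D(V)$.

### 4.1. Localization

We use the IMS formula with a continuous family of cut-offs, as in the sliding method of [8].

**Lemma 4.1.** *For $L\ge4$,*
$$L^{-n}\int J(V\cap Q_L(\xi);\Lambda)\,d\xi\ \le\ J(V;\Lambda)\ \le\ (L-2)^{-n}\int J(V\cap Q_L(\xi);\Lambda+C_n/L)\,d\xi .$$

*Proof.* The integrands are lower semicontinuous in $\xi$. For the left inequality, apply superadditivity to the cubes $Q_L(\xi+L\gamma)$, $\gamma\in\mathbb Z^n$, and average over $\xi\in Q_L(0)$.

For the right inequality, take $\chi\in C_c^\infty(Q_L(0))$ with $0\le\chi\le1$, with $\chi=1$ on $Q_{L-2}(0)$, and with $|\nabla\chi|$ bounded independently of $L$. Then $\|\chi\|^2\ge(L-2)^n$ and $\|\nabla\chi\|^2\le C_nL^{-1}\|\chi\|^2$. With $\chi_\xi=\chi(\cdot-\xi)$, formula (1.5) gives
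$$\int q(\chi_\xi u)\,d\xi=\|\chi\|^2q(u)+\|\nabla\chi\|^2\|u\|^2 .\tag{4.1}$$
Moreover $\int\|\chi_\xi u\|^2d\xi=\|\chi\|^2\|u\|^2$ and $\int\|\chi_\xi u\|_4^4\,d\xi\le\|\chi\|^2\|u\|_4^4$. Finally, multiplication by $\chi_\xi$ preserves Bessel families. ∎

### 4.2. Linearization

Put $\varepsilon=\sqrt h$ and $A_\varepsilon(X)=\varepsilon^{-1}A(\varepsilon X)$. Let $J_\varepsilon$ be the localized energy of the form $q_\varepsilon=q[A_\varepsilon,\varepsilon^{-1}\mathcal O]$. When $\mathcal O=\Omega$, this form defines an operator unitarily equivalent to $h^{-1}H_h$.

Let $J_x$ be the localized energy of $q[A_x,\Pi_x]$, where $A_x$ is the linear part of $A$ at $x$. For $x$ in a compact set $K\subset\overline{\mathcal O}$,
$$J_x(\mathcal B_M;\Lambda)\le C(K,M,\Lambda).\tag{4.2}$$
Indeed, $q(u)\ge\frac12\|\nabla u\|^2-CM^2\|u\|^2$ on $\mathcal D(\mathcal B_M)$, so Lemma 3.1(b) and (c) bound the number of min-max values below $\Lambda$.

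**Lemma 4.2.** *Let $x\in K$, and let $\Lambda$ range over a bounded set. There are $\delta_0,C>0$ with the following property. If $L\ge1$, $Q_{L+1}(z)\subset\mathcal B_M$ and $\delta:=M^2\varepsilon/\varrho(x)\le\delta_0$, then*
$$J_\varepsilon(Q_L(x/\varepsilon+z);\Lambda)\le(1+C\delta)\,J_x(Q_{L+1}(z);\Lambda+C\delta),$$
$$J_x(Q_L(z);\Lambda)\le(1+C\delta)\,J_\varepsilon(Q_{L+1}(x/\varepsilon+z);\Lambda+C\delta).$$

*Proof.* Move the origin to $x/\varepsilon$, and remove the constant $\varepsilon^{-1}A(x)$ by a gauge transform. On $\mathcal B_{3M}$ the potential is then $A_x+O(\varepsilon M^2)$.

On $\mathcal B_{2M}$, the map $F(w)=\varepsilon^{-1}(F_x(\varepsilon w)-x)$ satisfies $|dF-I|\le C\delta/M$ and $|F(w)-w|\le C\delta<1/2$. So $F$ and $F^{-1}$ map $Q_L(z)$ into $Q_{L+1}(z)$. The pullback of the potential by $F$ is $A_x+O(\delta)$.

We use $|a+b|^2\le(1+\delta)|a|^2+(1+\delta^{-1})|b|^2$. It shows that the map $u\mapsto u\circ F$ changes each of $\|u\|^2$, $\|u\|_4^4$ and $q(u)+\|u\|^2$ by a factor $1+O(\delta)$. After division by $1+C\delta$, this map and its inverse are $L^2$ contractions, and so they preserve Bessel families. Both inequalities follow. ∎

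### 4.3. Lower bounds away from a skeleton

Fix $k\in\{-1,\dots,n\}$, and put $D_\varepsilon=\operatorname{dist}(\cdot,\varepsilon^{-1}S_k)$.

**Proposition 4.3.** *Let $\Lambda<\mathscr E_{k+1}$ and $L\ge1$, and let $K'\subset\mathbb R^n$ be bounded. There are $C,R,\varepsilon_0>0$ such that*
$$J_\varepsilon(Q_L(\xi);\Lambda)\le C\,\mathbf 1_{\{D_\varepsilon(\xi)\le R\}}\qquad\text{for }\varepsilon\le\varepsilon_0,\ \varepsilon\xi\in K'.$$

*Proof.* Otherwise there are $\varepsilon_i\to0$ and $\xi_i$ such that $J_{\varepsilon_i}(Q_L(\xi_i);\Lambda)>0$, and either this quantity or $D_{\varepsilon_i}(\xi_i)$ tends to infinity.

The cubes meet $\varepsilon_i^{-1}S_n$. So there is a smallest $j$ such that $\operatorname{dist}(\xi_i,\varepsilon_i^{-1}S_j)$ has a bounded subsequence. Pass to that subsequence, and choose $x_i\in S_j$ with $\xi_i-x_i/\varepsilon_i$ bounded. By minimality of $j$, $\operatorname{dist}(x_i,S_{j-1})/\varepsilon_i\to\infty$. Hence $x_i\in\mathcal T_j$ for large $i$, and $\varrho(x_i)/\varepsilon_i\to\infty$.

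Lemma 4.2, with a fixed $M$, now gives
$$J_{\varepsilon_i}(Q_L(\xi_i);\Lambda)\le2J_{x_i}(\mathcal B_M;\Lambda+o(1)).$$
The right side is bounded, by (4.2). Therefore $D_{\varepsilon_i}(\xi_i)\to\infty$, which means $j>k$. But then $E_{x_i}\ge\mathscr E_{k+1}>\Lambda$, and the right side vanishes for large $i$. This is a contradiction. ∎

**Corollary 4.4.** *(a) If $\Omega$ is a corner domain and $\Lambda<\mathscr E_{k+1}$, there are $C,R$ such that, for small $\varepsilon$,*
$$q_\varepsilon(u)\ge\Lambda\|u\|^2-C\int_{\{D_\varepsilon\le R\}}|u|^2 .\tag{4.3}$$
*(b) If $B$ is constant, $A$ is linear and $\Lambda<\mathscr E^*(B,\Pi)$, there are $C,R$ such that*
$$q[A,\Pi](u)\ge\Lambda\|u\|^2-C\int_{\{|z|\le R\}}|u|^2 .\tag{4.4}$$

*Proof.* We may assume $\Lambda>0$. Take $L$ so large that $\Lambda'=\Lambda+C_n/L$ is still below the threshold. In case (a), Proposition 4.3 gives $q_\varepsilon(\chi_\xi u)\ge\Lambda'\|\chi_\xi u\|^2$ for $D_\varepsilon(\xi)>R$. Inserting this in (4.1) gives (4.3), with $C=\Lambda'$ and with $R+\sqrt nL$ in place of $R$.

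In case (b), translations along the edge act by gauge transforms. So only cubes centered at points $(0,z)$ matter. We have $\varepsilon^{-1}\Pi=\Pi$ and $A_\varepsilon=A$. We may therefore apply Proposition 4.3 with $\varepsilon=1/|z|$, and conclude in the same way. ∎

We also need Agmon's estimate [1], in the following form.

**Lemma 4.5.** *Suppose that $q$ satisfies (1.5), and that $q(v)\ge\Lambda'\|v\|^2-C\int_{\{D\le R\}}|v|^2$ for all $v$, where $D\ge0$ is 1-Lipschitz. Suppose that $\operatorname{Re}q(u,\varphi^2u)\le\Lambda\|\varphi u\|^2$ for all real bounded Lipschitz $\varphi$. If $c>0$ and $c^2<\Lambda'-\Lambda$, then*
$$\|e^{cD}u\|^2\le\frac{Ce^{2cR}}{\Lambda'-\Lambda-c^2}\int_{\{D\le R\}}|u|^2 .$$

*Proof.* For $\varphi=e^{c\min(D,N)}$, formula (1.5) gives $q(\varphi u)\le(\Lambda+c^2)\|\varphi u\|^2$. Compare this with the lower bound, and let $N\to\infty$. ∎

## 5. Properties of the local ground state energy

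We prove (1.1) by averaging over magnetic translates of a Gaussian. Related arguments were used by Cornean [9] for spectral edges, and in [6] for upper bounds on Neumann eigenvalues.

Let $A$ be a linear potential of $B$. In suitable orthonormal coordinates, $B'-B=\sum c_j\,dx_{2j-1}\wedge dx_{2j}$ with $c_j>0$, and $\operatorname{Tr}^+(B'-B)=\sum c_j$. Let $a$ be the potential of $B'-B$ in the symmetric gauge, so that $|a|^2=\frac14\sum c_j^2(x_{2j-1}^2+x_{2j}^2)$. For a real, even, normalized Gaussian $\gamma$ on $\mathbb R^n$, put
$$u_\xi(x)=e^{-ia(\xi)\cdot x}\gamma(x-\xi)u(x).$$
Since $a$ is linear,
$$e^{ia(\xi)\cdot x}(-i\nabla+A+a)u_\xi=\gamma(x-\xi)(-i\nabla+A)u+u\,(-i\nabla\gamma+a\gamma)(x-\xi).$$
We square and integrate in $x$ and $\xi$. The cross term vanishes, because $\gamma\nabla\gamma$ and $a\gamma^2$ are odd. Hence
$$\int q[A+a,\mathcal O](u_\xi)\,d\xi=q[A,\mathcal O](u)+\|u\|^2\int\big(|\nabla\gamma|^2+|a|^2\gamma^2\big),\qquad\int\|u_\xi\|^2d\xi=\|u\|^2 .$$
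The infimum of $\int(|\nabla\gamma|^2+|a|^2\gamma^2)$ over $\gamma$ is $\sum c_j$. Thus $E(B',\mathcal O)\le E(B,\mathcal O)+\operatorname{Tr}^+(B'-B)$, and (1.1) follows by symmetry.

For an invertible matrix $G$, a change of variables gives $E(G^*B',\Pi)\le\|G\|^2E(B',G\Pi)$, where $G^*B'$ is the pullback of $B'$. Therefore
$$\|G\|^2E(B',G\Pi)\ge E(B,\Pi)-\operatorname{Tr}^+(G^*B'-B).\tag{5.1}$$
Applying this also to $G^{-1}$ shows that $(B,G)\mapsto E(B,G\Pi)$ is locally Lipschitz. By (3.1), $E_x$ is locally Lipschitz on each $\mathcal T_k$.

Next we show that
$$E(B,\Pi)\le E(B,\Pi_v)\qquad(v\in\overline\Pi).\tag{5.2}$$
If $\Lambda>E(B,\Pi_v)$, then $J_v(Q_L(0);\Lambda)>0$ for some $L$. Apply the second inequality of Lemma 4.2 with $\mathcal O=\Pi$, for which $q_\varepsilon=q[A,\Pi]$. Letting $\varepsilon\to0$ gives $E(B,\Pi)\le\Lambda$, which proves (5.2).

Combining (3.1), (5.1) and (5.2), we obtain $E_x\ge E_{x_0}-C|x-x_0|$ for $x$ near $x_0$, in any corner set. This completes the proof of Theorem 1.2. ∎

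We record one more consequence:
$$\mathscr E^*(B_x,\Pi_x)\ge\mathscr E_{k+1}\qquad(x\in\mathcal T_k).\tag{5.3}$$
Indeed, let $U$ be a chart at $x$, and let $v\in\overline{\Pi_x}$ lie outside the edge. For small $s>0$, the points $x_s=U^{-1}(sv)$ lie outside $S_k$. By (3.1) and (5.1), $E_{x_s}\to E(B_x,(\Pi_x)_v)$ as $s\to0$.

## 6. Taxonomy and dichotomy for model problems

In this section $\Pi=\mathbb R^k\times\Gamma$ and $B$ is constant. We write $E=E(B,\Pi)$ and $\mathscr E^*=\mathscr E^*(B,\Pi)$, and $H$ is the model operator in the gauge (1.2).

### 6.1. Fibration

The potential (1.2) does not depend on $(p',t)$. Take the Fourier transform $(p',t)\to(\eta,\tau)$, and then put $s=p+\beta^{-1}\eta$. This gives a unitary equivalence
$$H\simeq\int^\oplus\widehat H_\tau\,d\eta\,d\tau .\tag{6.1}$$
The forms $\widehat q_\tau$ of the fibers have a common domain, and
$$\big|\widehat q_\tau(\phi)^{1/2}-\widehat q_{\tau'}(\phi)^{1/2}\big|\le|\tau-\tau'|\,\|\phi\| .$$
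So their min-max values $\mu_i(\tau)$ are continuous, and $E=\inf_\tau\mu_1(\tau)$.

**Lemma 6.1.** *For $\Lambda<\mathscr E^*$ there are $C,R$ such that*
$$\widehat H_\tau\ge\Lambda-C\,\mathbf 1_{\{|\tau|+|s|+|z|\le R\}}\qquad\text{for all }\tau .\tag{6.2}$$
*The spectrum of $\widehat H_\tau$ below $\mathscr E^*$ is discrete. The number of eigenvalues in $(-\infty,\Lambda]$ is bounded in $\tau$, and is zero for large $|\tau|$.*

*Proof.* We may assume $\Lambda\ge0$. Choose $\Lambda'\in(\Lambda,\mathscr E^*)$, and $\delta\in(0,1]$ with $(1-\delta)\Lambda'=\Lambda$. Apply (4.4) at the level $\Lambda'$ to functions that take the form $f(\eta,\tau)\phi(s,z)$ in the representation (6.1). Concentrating $f$ at one value of $\tau$ gives
$$\widehat H_\tau\ge\Lambda'-C\,\mathbf 1_{\{|z|\le R'\}} .\tag{6.3}$$
We also have $\widehat H_\tau\ge W:=|\beta s+\ell'(z)|^2+|\tau+\ell''(z)|^2$. A convex combination of the two bounds gives
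$$\widehat H_\tau\ge\Lambda-C\,\mathbf 1_{\{|z|\le R'\}}+\delta W .$$
On $\{|z|\le R'\}$, $W\to\infty$ as $|s|+|\tau|\to\infty$, because $\beta$ is invertible. This proves (6.2).

The local compactness in Lemma 3.1(c) passes from $\Pi$ to $\mathbb R^m\times\Gamma$, by tensoring with a fixed test function. So the indicator in (6.2) is form compact, and the essential spectrum lies in $[\Lambda,\infty)$. The last assertion follows from (6.2) at a slightly higher level and from the continuity of the $\mu_i$. ∎

In particular, (1.4) defines a Radon measure $\nu=\nu_{B,\Pi}$ on $(-\infty,\mathscr E^*)$.

### 6.2. Proof of Theorem 1.1

The inequality $E\le\mathscr E^*$ is (5.2).

*(i)* By Lemma 6.1, $\mu_1$ attains its infimum $E$ at some $\tau$, and $\widehat H_\tau\phi=E\phi$ for some $\phi\neq0$. By (6.2) and Lemma 4.5, $e^{c(|s|+|z|)}\phi\in L^2$ for some $c>0$.

Let $\widetilde\phi(s',z)=\int e^{-i\beta s'\cdot s}\phi(s,z)\,ds$. This transformation takes $\widehat H_\tau$ to an operator of the same form (1.3), with $(\ell,\ell')$ replaced by $(-\ell',\ell)$, and it preserves (6.3). The proof of (6.2) therefore applies to the new operator. Hence $e^{c|s'|}\widetilde\phi\in L^2$ as well.

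Define
$$\Phi(p,p',z)=\int e^{i\eta\cdot p'}e^{-|\eta|^2}\phi(p+\beta^{-1}\eta,z)\,d\eta=\mathrm{const}\cdot\int e^{i\beta s'\cdot p}\,e^{-|p'+s'|^2/4}\,\widetilde\phi(s',z)\,ds' .$$
Plancherel's theorem in $p'$, applied to the first formula, shows that $\Phi\ne0$ and that $e^{c(|p|+|z|)}\Phi\in L^2(\mathbb R^{2m}\times\Gamma)$. Plancherel's theorem in $p$, applied to the second, shows that $e^{c|p'|}\Phi\in L^2$. By Cauchy–Schwarz, $\Phi$ decays exponentially in all its variables.

The transformation leading to (6.1) shows that $\Psi=e^{i\tau\cdot t}\Phi$ is a weak solution of the Neumann problem at the energy $E$. The variable $t$ parametrizes $\mathcal N$. A change of linear gauge multiplies $\Psi$ by a quadratic phase. This proves (i).

*(ii)* The function $v\mapsto E(B,\Pi_v)$ is invariant under dilations and under translations along the edge, and it is lower semicontinuous by Section 5. So the infimum $\mathscr E^*$ is attained at a point $v$ of the compact set $\Sigma$ from the proof of Lemma 3.1.

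If $E=\mathscr E^*$, the cone $\Pi_v$ has the same energy as $\Pi$ and a larger edge. We repeat this step as long as equality holds. The process stops, because $\mathscr E^*(B,\mathbb R^n)=+\infty$.

*Positivity.* Suppose $E=0$. By (ii) we may assume that we are in case (i). Then $\widehat q_\tau(\phi)=0$, so $(-i\nabla+A)\Psi=0$. Taking commutators of the components gives $B_{jl}\Psi=0$ for all $j,l$. Hence $B=0$. ∎

### 6.3. Energy per unit volume of the edge

The quantity $J(Q_L(\xi);\Lambda)$ is invariant under translations of $\xi$ along the edge. Put
$$e_L(\Lambda)=L^{-n}\int_{\mathbb R^{n-k}}J(Q_L(0,z);\Lambda)\,dz .$$
Here the cubes may have any fixed orientation relative to the edge. For $\Lambda<\mathscr E^*$ the integral is finite, since the integrand is locally bounded and, by (4.4), has bounded support.

**Proposition 6.2.** *For $\Lambda<\mathscr E^*$, the limit $e(\Lambda)=\lim_{T\to\infty}T^{-k}J(Z_T;\Lambda)$ exists. It is finite and convex, and it is positive if and only if $\Lambda>E$. For $L\ge4$,*
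$$(1-2/L)^n\,e(\Lambda-C_n/L)\le e_L(\Lambda)\le e(\Lambda).\tag{6.4}$$
*For $J=J^{\rm GL}$, $e=g$. For $J=J^{\rm lin}$, $e(\Lambda)=\nu((\Lambda-\cdot)_+)$.*

*Proof.* Let $\underline e$ and $\overline e$ be the lower and upper limits. Apply Lemma 4.1 with $V=Z_T$, and let $T\to\infty$. The cubes that cross $\partial Z_T$ contribute $O(T^{k-1})$, so
$$(1-2/L)^n\,\overline e(\Lambda-C_n/L)\le e_L(\Lambda)\le\underline e(\Lambda).$$
The convex function $\overline e$ is therefore finite, and hence continuous, below $\mathscr E^*$. Letting $L\to\infty$ gives $\overline e\le\underline e$, and then (6.4).

If $\Lambda\le E$, all localized energies vanish. If $\Lambda>E$, there is a function with bounded support and Rayleigh quotient below $\Lambda$. Then $e(\Lambda)\ge e_L(\Lambda)>0$ for large $L$.

It remains to compute $e$ in the linear case. Let $f\ge0$ be bounded and vanish on $[\Lambda,\infty)$, and let $\theta\in L^2\cap L^\infty(\mathbb R^k)$ be a function of the edge variables. Composed with the inverse of the transformation (6.1), the operator $\theta f(H)^{1/2}$ has the kernel
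$$(2\pi)^{-(k-m)/2}\,\theta(p,p',t)\,e^{i(\eta\cdot p'+\tau\cdot t)}\,f(\widehat H_\tau)^{1/2}(p+\beta^{-1}\eta,z;s',z').$$
We integrate its squared modulus, using $p+\beta^{-1}\eta$ as a variable in place of $\eta$. This gives
$$\|\theta f(H)^{1/2}\|_{\rm HS}^2=\|\theta\|_{L^2(\mathbb R^k)}^2\,\nu(f).\tag{6.5}$$

For a Bessel family in $\mathcal D(Z_T)$, we obtain Berezin's bound
$$\sum_i\big(\Lambda\|u_i\|^2-q(u_i)\big)\le\|(\Lambda-H)_+^{1/2}\mathbf 1_{Z_T}\|_{\rm HS}^2=T^k\nu((\Lambda-\cdot)_+).$$

Conversely, let $(v_i)$ be an orthonormal basis of the range of $\mathbf 1_{(-\infty,\Lambda)}(H)$. Let $\theta$ be a cut-off for $(-T/2,T/2)^k$, chosen like $\chi$ in Lemma 4.1. Finite subfamilies of $(\theta v_i)$ are Bessel families, and they can be truncated in $z$ with an arbitrarily small error. By (1.5) and (6.5),
$$J^{\rm lin}(Z_T;\Lambda)\ge\|\theta\|^2\nu((\Lambda-\cdot)_+)-\|\nabla\theta\|^2\nu((-\infty,\Lambda)).$$
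Divide by $T^k$ and let $T\to\infty$. ∎

## 7. Lower and upper bounds in corner domains

We return to a corner domain $\Omega$ and fix $0\le k\le n$. For $x\in\mathcal T_k$, let $e_{L,x}$ and $e_x$ be the quantities of Section 6.3 for $(B_x,\Pi_x)$. By (5.3), they are defined for $\Lambda<\mathscr E_{k+1}$. Test families can be transported along $\mathcal T_k$ by the linear maps in (3.1). So $J_x(Q_L(z);\Lambda)$ is lower semicontinuous in $(x,z)$, and $e_{L,x}$ and $e_x$ are measurable.

Put $\omega=(\varepsilon|\log\varepsilon|)^{1/3}$.

**Theorem 7.1.** *Locally uniformly for $\Lambda<\mathscr E_{k+1}$,*
$$\varepsilon^kJ_\varepsilon(\mathbb R^n;\Lambda)=\int_{\mathcal T_k}e_x(\Lambda)\,d\mathcal H^k+O(\omega),\tag{7.1}$$
*and, for every open set $V$,*
$$\varepsilon^kJ_\varepsilon(\varepsilon^{-1}V;\Lambda)\le\int_{\mathcal T_k\cap\overline V}e_x(\Lambda)\,d\mathcal H^k+o(1).\tag{7.2}$$
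*The functions $e_x$ are locally bounded and locally Lipschitz in $\Lambda$, uniformly in $x$.*

*Proof.* Fix $\Lambda<\Lambda_1<\Lambda_2<\mathscr E_{k+1}$.

*Step 1: a priori bounds.* By (4.3), there is $R$ such that, for small $\varepsilon$ and all $L\ge1$,
$$J_\varepsilon(Q_L(\xi);\Lambda_2)=0\quad\text{if }D_\varepsilon(\xi)>R+\sqrt nL/2 .\tag{7.3}$$
For $x\in\mathcal T_k$ and $z\in N_x$, we have $D_\varepsilon(x/\varepsilon+z)\to|z|$. Letting $\varepsilon\to0$ in Lemma 4.2 therefore gives
$$J_x(Q_L(z);\Lambda_1)=0\quad\text{if }z\in N_x,\ |z|>R+\sqrt nL .\tag{7.4}$$
We combine (7.4), (4.2) and (6.4), with $L$ fixed and large. They show that $e_x$ is bounded uniformly in $x$ at each level below $\Lambda_1$. Since $\Lambda_1$ is arbitrary and $e_x$ is convex and nonnegative, the last assertion of the theorem follows.

For small $r\ge\varepsilon$, let $W_r=\{X:\operatorname{dist}(\varepsilon X,S_{k-1})<2r\}$. We claim that
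$$J_\varepsilon(W_r;\Lambda_1)\le Cr\varepsilon^{-k}.\tag{7.5}$$
Apply Lemma 4.1 with a fixed large $L$, and then Proposition 4.3. The integrand is bounded. It vanishes unless $\varepsilon\xi$ is within $C\varepsilon$ of a point of $S_k$ whose distance to $S_{k-1}$ is at most $Cr$. By Lemma 3.2 with $\rho=\varepsilon$, the set of these $\xi$ has volume at most $Cr\varepsilon^{-k}$.

*Step 2: scales and tubular coordinates.* Now take
$$L=\omega^{-1},\qquad M=4\sqrt nL,\qquad\delta(x)=M^2\varepsilon/\varrho(x),\qquad r=M^2\varepsilon/\delta_0 .$$
Here $\delta_0$ is as in Lemma 4.2, and is so small that all shifted energy levels below stay under $\Lambda_1$. On $\mathcal T'=\mathcal T_k\cap\{\varrho>r\}$ we have $\delta(x)\le\delta_0$. Since $L^2\varepsilon=\omega/|\log\varepsilon|$, the bounds (3.2) give
$$r+\mathcal H^k(\mathcal T_k\setminus\mathcal T')+\int_{\mathcal T'}\delta(x)\,d\mathcal H^k\le C\omega .\tag{7.6}$$

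By Lemma 3.1(a), within a distance of order $\varrho(x)$ from $x$, the set $S_k$ is a graph with curvature at most $C/\varrho(x)$. Since $L\varepsilon/r\to0$, the map
$$(x,z)\mapsto\xi=x/\varepsilon+z,\qquad x\in\mathcal T',\quad z\in N_x,\quad|z|\le2\sqrt nL,$$
is injective, and $d\xi=\varepsilon^{-k}(1+O(\delta(x)))\,d\mathcal H^k(x)\,dz$. We denote its image by $\Xi$.

Suppose that $D_\varepsilon(\xi)\le2\sqrt nL$ and $\xi\notin\Xi$. A point of $S_k$ nearest to $\varepsilon\xi$ then lies outside $\mathcal T'$. Hence $Q_L(\xi)\subset W_r$.

*Step 3: upper bound.* We apply the right inequality of Lemma 4.1. By (7.3), only centers with $D_\varepsilon(\xi)\le2\sqrt nL$ contribute. By the left inequality and (7.5), those outside $\Xi$ contribute at most $CJ_\varepsilon(W_r;\Lambda_1)\le C\omega\varepsilon^{-k}$.

On $\Xi$ we use Lemma 4.2. With $\delta'(x)=C(\omega+\delta(x))$, we obtain
$$\varepsilon^kJ_\varepsilon(\mathbb R^n;\Lambda)\le C\omega+\int_{\mathcal T'}(1+\delta'(x))\,e_{L+1,x}(\Lambda+\delta'(x))\,d\mathcal H^k .$$
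By (6.4), the uniform Lipschitz bound and (7.6), the right side is at most $\int_{\mathcal T_k}e_x(\Lambda)\,d\mathcal H^k+C\omega$.

If $\mathbb R^n$ is replaced by $\varepsilon^{-1}V$, only points $x$ within $M\varepsilon$ of $V$ contribute. This gives (7.2).

*Step 4: lower bound.* We apply the left inequality of Lemma 4.1 with cubes of side $L+1$, and keep only the centers in $\Xi$. By (7.4), the restriction $|z|\le2\sqrt nL$ does not affect $e_{L,x}$. Lemma 4.2 then gives
$$\varepsilon^kJ_\varepsilon(\mathbb R^n;\Lambda)\ge\int_{\mathcal T'}(1-\delta'(x))\,e_{L,x}(\Lambda-\delta'(x))\,d\mathcal H^k .$$
By (6.4) and (7.6), this is at least $\int_{\mathcal T_k}e_x(\Lambda)\,d\mathcal H^k-C\omega$. ∎

## 8. Eigenvalues and Ginzburg–Landau minimizers

### 8.1. Proof of Theorem 1.3

We have $J^{\rm lin}_\varepsilon(\mathbb R^n;\Lambda)=\sum_j(\Lambda-\lambda_{h,j}/h)_+$. So the formula in (a) follows from (7.1) and Proposition 6.2. The integrand is positive exactly on $\{x\in\mathcal T_k:E_x<\Lambda\}$. This set is relatively open, by Theorem 1.2. Since $\Lambda<\mathscr E_{k+1}$, it is nonempty if and only if $\Lambda>\mathscr E_k$. This proves (a).

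Applying (a) at a slightly higher level gives
$$\#\{j:\lambda_{h,j}\le\Lambda h\}=O(h^{-k/2}).\tag{8.1}$$

For (b), put $\mathfrak m_h=h^{k/2}\sum_j(\Lambda-\lambda_{h,j}/h)_+|\psi_{h,j}|^2dx$. Let $K$ be compact and $V\supset K$ open. Choose $\varphi\in C_c^\infty(V)$ with $0\le\varphi\le1$ and $\varphi=1$ on $K$. After rescaling, the functions $\varphi\psi_{h,j}$ with $\lambda_{h,j}<\Lambda h$ form a Bessel family in $\mathcal D(\varepsilon^{-1}V)$. By (1.5) and (8.1),
$$\int\varphi^2d\mathfrak m_h\le\varepsilon^kJ_\varepsilon^{\rm lin}(\varepsilon^{-1}V;\Lambda)+O(h).$$
We use (7.2) and let $V$ shrink to $K$. It follows that every weak limit of $\mathfrak m_h$ is at most $e_x(\Lambda)\,d\mathcal H^k|_{\mathcal T_k}$. By (7.1) the total masses agree, so the two measures are equal.

This proves the convergence in (b) for $f=(\Lambda-\cdot)_+$, and hence for continuous piecewise linear $f$ with compact support. By (8.1) and uniform approximation, it holds for all $f$ in the statement. The counting function then converges at every $\Lambda$ that is not an atom of $\int_{\mathcal T_k}\nu_x\,d\mathcal H^k$.

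Part (c) follows from (4.3) and Lemma 4.5. ∎

### 8.2. Proof of Theorem 1.4

A corner domain is a finite union of Lipschitz domains [3, §3.1], so the usual Sobolev embeddings hold on $\Omega$. Minimizers exist by the direct method, and truncation shows that $|\psi|\le1$.

Put $\varepsilon=(\kappa\sigma)^{-1/2}$, $u(X)=\sqrt\Lambda\,\psi(\varepsilon X)$ and $\alpha(X)=\varepsilon^{-1}a(\varepsilon X)$. Let $q^\alpha=q[A_\varepsilon+\alpha,\varepsilon^{-1}\Omega]$, and
$$\mathcal F(v)=\Lambda\|v\|^2-q^\alpha(v)-\tfrac12\|v\|_4^4 .$$
Since $\|\operatorname{curl}\alpha\|=\|\nabla\alpha\|$, we have
$$-\Lambda\varepsilon^{-1}\mathcal G(\psi,a)=\mathcal F(u)-\Lambda\varepsilon^{-2}\|\nabla\alpha\|^2\ \ge\ J_\varepsilon^{\rm GL}(\mathbb R^3;\Lambda).\tag{8.2}$$
The inequality comes from comparison with configurations in which $a=0$.

*Removal of the induced field.* Let $L=\omega^{-1}$, and let $v\in\mathcal D(V)$ satisfy $|v|^2\le\Lambda$. Let $\overline\alpha_\xi$ be the mean of $\alpha$ on $Q_L(\xi)$. By Poincaré's inequality,
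$$q^\alpha(\chi_\xi v)\ge(1-\omega)\,q[A_\varepsilon+\overline\alpha_\xi,\varepsilon^{-1}\Omega](\chi_\xi v)-CL^3\|\nabla\alpha\|_{L^2(Q_L(\xi))}^2 .$$
The constant $\overline\alpha_\xi$ is a pure gauge. We insert this bound in (4.1), and then use the left inequality of Lemma 4.1. Since $L^3\le\varepsilon^{-1}$, we obtain
$$\mathcal F(v)\le(1+C\omega)\,J_\varepsilon^{\rm GL}(V;\Lambda+C\omega)+C\varepsilon^{-1}\|\nabla\alpha\|^2 .\tag{8.3}$$
Take $v=u$ and $V=\mathbb R^3$. Then (8.2), (8.3) and Theorem 7.1 give (a), together with
$$\varepsilon^{-2}\|\nabla\alpha\|^2\le C\omega\varepsilon^{-k}.\tag{8.4}$$

*Decay.* The Euler–Lagrange equation for $u$ gives
$$\operatorname{Re}q^\alpha(u,\varphi^2u)=\Lambda\|\varphi u\|^2-\int\varphi^2|u|^4 .\tag{8.5}$$
The bound in (c) is trivial for $k=3$, so let $k\le2$. By (8.4), $\|\alpha\|_6\le C\|\nabla\alpha\|\to0$. The embedding $H^1(\varepsilon^{-1}\Omega)\subset L^6$ has a constant that is uniform for $\varepsilon\le1$. Hence Hölder's inequality and the diamagnetic inequality give
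$$\|\alpha v\|^2\le\|\alpha\|_6^2\|v\|_3^2\le o(1)\big(q_\varepsilon(v)+\|v\|^2\big).$$
So (4.3) holds with $q^\alpha$ in place of $q_\varepsilon$, at every level below $\mathscr E_{k+1}$. By (8.5), Lemma 4.5 and Lemma 3.2,
$$\|e^{cD_\varepsilon}u\|^2\le C\,|\{D_\varepsilon\le R\}|\le C\varepsilon^{-k}.$$
This is the bound in (c).

If $\Lambda<\mathscr E_0$, then (8.4) holds with $k=0$, and we may use (4.3) with the empty skeleton $S_{-1}$. This gives $q^\alpha(u)\ge\Lambda'\|u\|^2$ for some $\Lambda'>\Lambda$. By (8.5), $u=0$.

*Density.* Let $\mathfrak m_\varepsilon=\frac12\Lambda^2\varepsilon^{k-3}|\psi|^4dx$. By (8.5) with $\varphi=1$, its total mass is $\varepsilon^k\mathcal F(u)$. By (a), (8.2) and (8.4), this tends to $\int_{\mathcal T_k}g_x\,d\mathcal H^k$.

Take $K$, $V$ and $\varphi$ as in Section 8.1, and put $v=\varphi(\varepsilon\,\cdot)u$. We have $\varphi^2-\frac12\varphi^4\ge\frac12\varphi^2$, and $\|u\|^2=O(\varepsilon^{-k})$ by (c). So (1.5) and (8.5) give
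$$\int\varphi^2d\mathfrak m_\varepsilon\le\varepsilon^k\mathcal F(v)+O(\varepsilon^2).$$
By (8.3), (8.4) and (7.2), the right side is at most $\int_{\mathcal T_k\cap\overline V}g_x\,d\mathcal H^k+o(1)$. As in Section 8.1, it follows that $\mathfrak m_\varepsilon\rightharpoonup g_x\,d\mathcal H^k|_{\mathcal T_k}$. This proves (b). ∎

## 9. Conclusion: examples and remaining questions

All the regimes above occur. For a unit field in the plane, let $\Theta_0$ be the energy of the half-plane and $\mu$ that of the quarter-plane. It is known that $\mu<\Theta_0<1$ [20].

**Cubes.** Take a cube in $\mathbb R^{2N}$, with $B=\sum_jdx_{2j-1}\wedge dx_{2j}$. By separation of variables, each local energy is a sum of $N$ terms. A term equals $\mu$, $\Theta_0$ or $1$ according to whether the corresponding planar stratum has dimension $0$, $1$ or $2$. Hence $\mathscr E_0<\mathscr E_1<\dots<\mathscr E_{2N}$, and the counting function passes through all the orders $h^{-k/2}$.

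**Cuboids.** In a three-dimensional cuboid, take a unit field tangent to a face and making a small nonzero angle with an edge. Then $\mathscr E_3=1$ and $\mathscr E_2=\Theta_0$. By (1.1) and $\mu<\Theta_0$, we have $\mathscr E_1<\Theta_0$. Pan [20] proved that $\mathscr E_0<\mathscr E_1$ in this configuration; see also [3, §2.3]. Theorem 1.4 thus gives four distinct superconducting regimes. As the field decreases, the energy has successively the orders $\kappa^{-1}$, $1$, $\kappa$ and $\kappa^2$.

**Prisms.** Take a prism over any convex polygon, in a constant field parallel to its lateral edges. The theorem of Kachmar and Sundqvist [18] gives $\mathscr E_1<\mathscr E_2$. So every such prism has a regime of edge superconductivity.

Three matters are not settled here. We do not determine, for an arbitrary domain and field, which thresholds are distinct. We do not describe the transition between two consecutive regimes. Finally, we do not claim that the remainders are optimal; for $k=0$ and $n=3$, a better one is available for the eigenvalues [3, §12.1].

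## References

[1] S. Agmon, *Lectures on exponential decay of solutions of second-order elliptic equations*, Princeton University Press, 1982.

[2] V. Bonnaillie, On the fundamental state energy for a Schrödinger operator with magnetic field in domains with corners, *Asymptot. Anal.* 41 (2005).

[3] V. Bonnaillie-Noël, M. Dauge, N. Popoff, *Ground state energy of the magnetic Laplacian on corner domains*, Mém. Soc. Math. Fr. 145 (2016); arXiv:1403.7043.

[4] V. Bonnaillie-Noël, S. Fournais, Superconductivity in domains with corners, *Rev. Math. Phys.* 19 (2007).

[5] V. Bruneau, N. Popoff, On the negative spectrum of the Robin Laplacian in corner domains, *Anal. PDE* 9 (2016).

[6] B. Colbois, C. Léna, L. Provenzano, A. Savo, Geometric bounds for the magnetic Neumann eigenvalues in the plane, *J. Math. Pures Appl.* 179 (2023).

[7] Y. Colin de Verdière, L'asymptotique de Weyl pour les bouteilles magnétiques, *Comm. Math. Phys.* 105 (1986).

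[8] J. Conlon, E. H. Lieb, H.-T. Yau, The $N^{7/5}$ law for charged bosons, *Comm. Math. Phys.* 116 (1988).

[9] H. Cornean, On the Lipschitz continuity of spectral bands of Harper-like and magnetic Schrödinger operators, *Ann. Henri Poincaré* 11 (2010).

[10] M. Correggi, E. L. Giacomelli, Surface superconductivity in presence of corners, *Rev. Math. Phys.* 29 (2017).

[11] S. Fournais, B. Helffer, *Spectral methods in surface superconductivity*, Birkhäuser, 2010.

[12] S. Fournais, A. Kachmar, On the energy of bound states for magnetic Schrödinger operators, *J. Lond. Math. Soc.* 80 (2009).

[13] S. Fournais, A. Kachmar, The ground state energy of the three dimensional Ginzburg–Landau functional. Part I: Bulk regime, *Comm. Partial Differential Equations* 38 (2013).

[14] S. Fournais, A. Kachmar, M. Persson, The ground state energy of the three dimensional Ginzburg–Landau functional. Part II: Surface regime, *J. Math. Pures Appl.* 99 (2013).

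[15] R. L. Frank, On the asymptotic number of edge states for magnetic Schrödinger operators, *Proc. Lond. Math. Soc.* 95 (2007).

[16] B. Helffer, A. Kachmar, The density of superconductivity in domains with corners, *Lett. Math. Phys.* 108 (2018).

[17] A. Kachmar, A. Khochman, Spectral asymptotics for magnetic Schrödinger operators in domains with corners, *J. Spectr. Theory* 3 (2013).

[18] A. Kachmar, M. Sundqvist, Bound states for the magnetic Neumann Laplacian in planar sectors, arXiv:2607.12600 (2026).

[19] M. Nasrallah, Energy of surface states for 3D magnetic Schrödinger operators, *J. Geom. Anal.* 26 (2016).

[20] X.-B. Pan, Upper critical field for superconductors with edges and corners, *Calc. Var. Partial Differential Equations* 14 (2002).

[21] N. Popoff, The model magnetic Laplacian on wedges, *J. Spectr. Theory* 5 (2015), 617–661.
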